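\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\height}{ht}

\begin{document}

\title[Finite Posets and Noetherian UFDs]{A Short Proof that Every Finite Poset Has a Saturated Embedding into the Spectrum of a Noetherian UFD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colbert and Loepp proved that any finite poset has a saturated embedding into the spectrum of a Noetherian unique factorization domain, and also into the spectrum of a quasi-excellent domain. We give a short, elementary proof of both results. The rings obtained are local and countable.
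\end{abstract}

\maketitle

\section{Introduction}

Hochster characterized the prime spectra of commutative rings in 1969 \cite{Hochster}, but no such characterization is known for Noetherian rings. Much more can be said about the finite pieces of a Noetherian spectrum. In 1956, Nagata \cite{Nagata} showed that two saturated chains joining the same prime ideals of a Noetherian domain can have different lengths. Heitmann \cite{Heitmann79} later proved that any finite poset embeds into the spectrum of a Noetherian domain with its saturated chains intact, and de Souza Doering and Lequain \cite{DL} obtained embeddings of this kind by gluing maximal ideals. Noncatenary rings with good divisibility properties were harder to find. The first normal example is due to Ogoma \cite{Ogoma}, and the first unique factorization domain (UFD) to Heitmann \cite{Heitmann93}.

Colbert and Loepp \cite{CL} brought these two lines of work together. They showed that an arbitrary finite poset occurs as a saturated subset of the spectrum of a Noetherian UFD, and likewise of a quasi-excellent domain. Their proof takes the poset apart by splittings and retractions, and rebuilds it in a ring using power series and the gluing theorem of \cite{CLGluing}. It then extracts a UFD by a transfinite construction based on the N-subrings of \cite{Heitmann93}. Baron and Loepp \cite{BL} refined the same method to control the dimension of the UFD, a question that we do not consider.

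In this article we prove both theorems of \cite{CL} from textbook facts. The argument rests on one observation. Suppose that a ring $L$ has a local subring $T$ and a subfield $K$ such that
\[
L=K+T.
\]
Then $D=K\cap T$ satisfies $D/fD\cong T/fT$ for every nonzero $f\in D$, and so $D$ is automatically Noetherian. If $L$ is obtained from $T$ by inverting the nonzerodivisors, then passing to $D$ glues the minimal prime ideals of $T$ together. If $L$ is obtained by inverting prime elements, then $D$ is a UFD. In both cases we find $K$ by listing the elements of $L$ and adding a transcendental element of $T$ to each one. No N-subrings, transfinite recursion, or splittings of posets are needed, and completions appear only when we check quasi-excellence.

As an illustration, let $X$ be the pentagon, with maximal chains $0<a<1$ and $0<b<c<1$. For any field $E$, the elements $a,b,c,1$ are realized by the prime ideals $(v,w)$, $(u)$, $(u,v)$, $(u,v,w)$ of
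\[
C=E[u,v,w]_{(u,v,w)}/(uv,uw).
\]
For suitable $E$, the first use of our observation gives a local domain $D$ with $D/dD\cong C$ for some $d\neq0$. Both minimal prime ideals of $C$ lift to height one prime ideals of $D$, so the zero ideal of $D$ completes the pentagon. The second use shows that $D$, after an enlargement of its residue field, is a quotient of a local UFD. A general poset is built in the same way, one element at a time from the top down. At each step a fiber product retains the elements that do not lie above the new one.

Several ideas are borrowed. The plan of building downward, gluing minimal prime ideals, and passing to a UFD at the end is that of \cite{CL}. Intersections of a field with a local ring go back to Akizuki and Nagata; see \cite{HRW}, and compare Lech's construction \cite{Lech}. Enumerating a countable ring in order to control every proper quotient is a feature of the examples of Rotthaus \cite{Rotthaus} and Ogoma \cite{Ogoma}, and adjoining transcendental representatives of cosets is a technique of Heitmann \cite{Heitmann93,Heitmann94}. Fiber products are a standard way to glue spectra \cite{Fontana}; they are applied to posets of height at most one in \cite{Li}.

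Section \ref{Prelims} contains the definitions and the lemma on $K\cap T$. In Section \ref{Gluing} we show how to add a minimal element to an embedded poset, and in Section \ref{UFD} we construct the UFD. The two main results, Theorems \ref{MainQE} and \ref{MainUFD}, are deduced in Section \ref{Main}.

\medskip

\noindent{\bf Notation.} Rings are commutative with identity, and subrings share that identity. Local rings are Noetherian, and $(R,M)$ denotes a local ring $R$ with maximal ideal $M$. Its completion is $\widehat R$. A prime element is a nonzero element that generates a prime ideal. Throughout, $k$ is the algebraic closure of $\mathbb Q$.

\section{Preliminaries}\label{Prelims}

We first fix terminology and state the standard facts that we use.

\begin{definition}
In a poset, $w$ \emph{covers} $v$ if $v<w$ and no element lies strictly between them. A subset $Z$ of a poset $Y$ is \emph{saturated} if every cover in $Z$ is a cover in $Y$. A map of posets $\varphi:X\to Y$ is a \emph{saturated embedding} if $v\le w$ is equivalent to $\varphi(v)\le\varphi(w)$, and $\varphi(w)$ covers $\varphi(v)$ whenever $w$ covers $v$.
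\end{definition}

\begin{remark}\label{embeddings}
A saturated embedding is the same thing as an isomorphism onto a saturated subset. A composite of saturated embeddings is a saturated embedding, and so is the natural map $\Spec(R/I)\to\Spec(R)$ for any ideal $I$ of a ring $R$.
\end{remark}

We use Krull's principal ideal theorem and Cohen's theorem that a ring is Noetherian if its prime ideals are finitely generated. We also use the equality $\height PR[z_1,\dots,z_n]=\height P$ for a prime ideal $P$ of a Noetherian ring $R$ and indeterminates $z_i$. See \cite[Theorems 13.5, 3.4 and 15.1]{MatCRT}. Finally, since $k$ is algebraically closed, the tensor product over $k$ of two domains containing $k$ is a domain \cite[Chapter III, \S15]{ZS}.

\begin{remark}\label{qe}
The \emph{formal fiber} of a local ring $R$ at a prime ideal $P$ is $\widehat R\otimes_R\Frac(R/P)$. It depends only on the ring $R/P$. A local ring containing $\mathbb Q$ is quasi-excellent if and only if all its formal fibers are regular. Quasi-excellence passes to finitely generated algebras and to localizations. See \cite[\S\S33--34]{MatCA}. A reader interested only in UFDs may ignore every mention of quasi-excellence below.
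\end{remark}

The following lemma is used in both of our constructions.

\begin{lemma}\label{intersection}
Let $L$ be a ring with a local subring $(T,M)$ and a subfield $K$ such that $L=K+T$. Let $D=K\cap T$. Then
\begin{enumerate}
\item the natural map $D/fD\to T/fT$ is an isomorphism for every nonzero $f\in D$,
\item $D$ is a local domain with maximal ideal $M\cap D$, and
\item if $s\in T$ is a unit of $L$, then $s$ is a unit of $T$ times a nonzero element of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $f$ is a unit of $K$, multiplying $L=K+T$ by $f$ gives $L=K+fT$. So any $a\in T$ can be written as $a=y+fb$ with $y\in K$ and $b\in T$, and then $y=a-fb\in D$. Thus the map is onto. If $b\in T$ and $fb\in D$, then $b=f^{-1}(fb)\in K\cap T=D$. Thus the map is injective.

(2) The ring $D$ is a domain because it lies in $K$. Let $I$ be a nonzero ideal of $D$, and choose $0\ne f\in I$. By (1), $I/fD$ is finitely generated, and hence so is $I$. So $D$ is Noetherian. An element of $D$ outside $M$ is invertible in both $T$ and $K$, hence in $D$.

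(3) We may assume that $s\in M$. Write $s^{-1}=y+a$ with $y\in K$ and $a\in T$. Then $u=sy=1-sa$ is a unit of $T$. Hence $y\neq0$, and $y^{-1}=u^{-1}s$ lies in $K\cap T$.
\end{proof}

\section{Gluing and Growing}\label{Gluing}

In this section we show how to place a new prime ideal directly below a prescribed finite set of prime ideals. We work in the following class of rings.

\begin{definition}
A ring is \emph{admissible} if it is a countable local $k$-algebra whose residue field has infinite transcendence degree over $k$.
\end{definition}

Our first theorem takes the place of the gluing theorem of \cite{CLGluing}.

\begin{theorem}[The Gluing Theorem]\label{gluing}
Let $(C,M)$ be a reduced admissible ring. Then there are an admissible domain $D$ and a nonzero $d\in D$ such that $D/dD\cong C$ as $k$-algebras. If $C$ is quasi-excellent, then so is $D$.
\end{theorem}

\begin{proof}
Let $t$ be an indeterminate and let $T=C[t]_{(M,t)}$. This ring is reduced and admissible. If $Q_1,\dots,Q_r$ are its minimal prime ideals, then its total ring of fractions is
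\[
L=E_1\times\dots\times E_r,\qquad E_i=\Frac(T/Q_i).
\]
List the elements of $L$ as $q_1,q_2,\dots$. Choose $u_1,u_2,\ldots\in T$ whose images in the residue field are algebraically independent over $k$. Their images in each $E_i$ are then algebraically independent as well.

We choose $y_n\in q_n+T$ recursively so that $y_1,y_2,\dots$ have algebraically independent images in each $E_i$. Given $y_1,\dots,y_{n-1}$, let $F_i$ be the subfield of $E_i$ generated over $k$ by the images of $y_1,\dots,y_{n-1},q_n$. It has transcendence degree at most $n$, so at most $n$ of the $u_j$ are algebraic over it. Hence some $u_j$ is transcendental over $F_i$ for all $i=1,\dots,r$, and we set $y_n=q_n+u_j$.

A nonzero polynomial over $k$ in the $y_n$ has nonzero image in every $E_i$, and so is a unit of $L$. Thus $L$ contains the field $K=k(y_1,y_2,\dots)$. Since $q_n\in y_n+T$, we have $L=K+T$. By Lemma \ref{intersection}, $D=K\cap T$ is a local domain, $tT=dT$ for some nonzero $d\in D$, and
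\[
D/dD\cong T/tT\cong C.
\]
As $D$ is a countable $k$-algebra with the same residue field as $C$, it is admissible.

Now suppose that $C$, and therefore $T$, is quasi-excellent. If $P$ is a nonzero prime ideal of $D$, then $D/P$ is a quotient of $T$ by Lemma \ref{intersection}(1), so the formal fiber of $D$ at $P$ is regular. It remains to treat the zero ideal. Since $d$ is a nonunit, the isomorphism $D/d^nD\cong T/d^nT$ shows that $D$ and $T$ agree modulo the $n$th powers of their maximal ideals. Hence $\widehat D=\widehat T$. By Lemma \ref{intersection}(3), inverting the nonzero elements of $D$ turns $T$ into $L$. Therefore
\[
\widehat D\otimes_D\Frac(D)\cong\widehat T\otimes_TL\cong\prod_{i=1}^r\widehat T\otimes_TE_i.
\]
This is a finite product of formal fibers of $T$, and so it is regular.
\end{proof}

We now attach such a domain to a ring that already realizes part of our poset.

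\begin{theorem}[The Growing Theorem]\label{growing}
Let $X$ be a finite poset, and let $x\in X$ be minimal but not maximal. Suppose that $X\setminus\{x\}$ has a saturated embedding into $\Spec(R)$ for an admissible ring $R$. Then $X$ has a saturated embedding into $\Spec(S)$ for an admissible ring $S$. If $R$ is quasi-excellent, then so is $S$.
\end{theorem}

\begin{proof}
Write the given embedding as $v\mapsto P_v$. Let $I=\bigcap_{v>x}P_v$ and $C=R/I$. Since $x$ is not maximal, $I$ is a proper ideal, so $C$ is reduced and admissible. Theorem \ref{gluing} gives an admissible domain $D$ and a surjection of $k$-algebras $\pi:D\to C$ with kernel $dD\ne0$. Define
\[
S=\{(a,b)\in R\times D\mid a+I=\pi(b)\}.
\]
The projections $S\to R$ and $S\to D$ are onto, with kernels $0\times dD$ and $I\times0$. Thus $R\times D$ is a Noetherian $S$-module, and so its submodule $S$ is a Noetherian ring. If $(a,b)\in S$ maps to a unit of $C$, then $a$ and $b$ are units and $(a^{-1},b^{-1})\in S$. Hence $S$ is local with the same residue field as $C$. It is a countable $k$-algebra, so it is admissible.

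For $v\ne x$, let $Q_v$ be the preimage of $P_v$ in $S$. By Remark \ref{embeddings}, $v\mapsto Q_v$ is a saturated embedding of $X\setminus\{x\}$. Let $Q_x=I\times 0$, which is prime because $S/Q_x\cong D$. We need only compare $Q_x$ with $Q_v$ for $v\neq x$. We have $Q_v\not\subseteq Q_x$, since $(0,d)\in Q_v$. A prime ideal of $R$ contains $I$ exactly when it contains $P_w$ for some $w>x$, and so
\[
Q_x\subseteq Q_v\iff I\subseteq P_v\iff x<w\le v\text{ for some }w\iff x<v.
\]
Suppose that $v$ covers $x$. A prime ideal $P$ with $I\subseteq P\subseteq P_v$ contains some $P_w$ with $x<w\le v$, which forces $w=v$. Thus $P_v$ is minimal over $I$. The image of $Q_v$ in $D$ is $\pi^{-1}(P_v/I)$, which is therefore minimal over $dD$. It has height one by the principal ideal theorem, so $Q_v$ covers $Q_x$.

Finally, suppose that $R$ is quasi-excellent. Then so are $C$ and $D$. The kernels of the two projections have product zero, so for every prime ideal $Q$ of $S$, the ring $S/Q$ is a quotient of $R$ or of $D$. By Remark \ref{qe}, $S$ is quasi-excellent.
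\end{proof}

\section{The UFD Theorem}\label{UFD}

Our next goal is to show that a countable local domain containing $k$ becomes a quotient of a local UFD once its residue field is enlarged. We begin by describing the enlargement.

Let $(R,M)$ be a local domain and let $z_1,z_2,\dots$ be indeterminates. Set
\[
R_0=R,\qquad R_n=R[z_1,\dots,z_n]_{MR[z_1,\dots,z_n]},\qquad R_\infty=\bigcup_{n\geq0}R_n.
\]
The ring $R_\infty$ has the unique maximal ideal $MR_\infty$. For $P\in\Spec(R)$ and $m\le\infty$, the ring $R_m/PR_m\cong(R/P)_m$ is a domain containing $R/P$. So $PR_m$ is a prime ideal that contracts to $P$. For $n<m\le\infty$, the ring $R_m$ arises from $R_n$ by the same construction in the remaining variables. Hence every prime ideal of $R_n$ extends to a prime ideal of $R_m$ that contracts back to it. In particular, \emph{prime elements of $R_n$ remain prime in $R_m$}.

The Noetherian property in the next lemma is a special case of a theorem of Gilmer and Heinzer \cite{GH}. We include a proof.

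\begin{lemma}\label{enlarge}
If $(R,M)$ is a local domain, then $R_\infty$ is a local domain, and $P\mapsto PR_\infty$ is a saturated embedding of $\Spec(R)$ into $\Spec(R_\infty)$.
\end{lemma}

\begin{proof}
Let $P\in\Spec(R)$. For large $n$, a finite strict chain of prime ideals contained in $PR_\infty$ contracts to a strict chain of prime ideals of $R_n$ contained in $PR_n$. Since $\height PR_n=\height P$, we obtain
\begin{equation}\label{height}
\height PR_\infty\le\height P.
\end{equation}
Taking $P=M$ shows that $R_\infty$ has finite dimension. Any prime ideal $Q$ of $R_\infty$ is the union of the ascending chain of prime ideals $(Q\cap R_n)R_\infty$. This chain must stabilize, so $Q$ is finitely generated. By Cohen's theorem, $R_\infty$ is Noetherian.

The map $P\mapsto PR_\infty$ preserves and reflects inclusions because $PR_\infty\cap R=P$. If $P'$ covers $P$, then \eqref{height}, applied to the prime ideal $P'/P$ of $R/P$, shows that $P'R_\infty$ covers $PR_\infty$.
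\end{proof}

For a domain $W$, let $W^{\circ}$ be the ring obtained from $W$ by inverting all of its prime elements. The next proof is the cancellation argument behind Nagata's criterion for unique factorization \cite{NagataUFD}.

\begin{lemma}\label{noprimes}
If $W$ is a Noetherian domain, then $W^\circ$ has no prime elements.
\end{lemma}

\begin{proof}
Suppose that $g$ is a prime element of $W^\circ$. Clearing its denominator, we may assume that $g\in W$. Since $W$ is Noetherian, we may also assume, after dividing out finitely many factors, that no prime element of $W$ divides $g$. Let $a\in gW^\circ\cap W$. Then $p_1\cdots p_ra=gb$ for some $b\in W$ and prime elements $p_i$ of $W$. No $p_i$ divides $g$, so we can cancel the $p_i$ from $b$ one at a time to get $a\in gW$. Thus $gW=gW^\circ\cap W$ is a prime ideal. But then $g$ is a prime element of $W$ that divides $g$, a contradiction.
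\end{proof}

We can now construct the UFD.

\begin{theorem}[The UFD Theorem]\label{ufd}
Let $(B,N)$ be a countable local domain containing $k$. Then there are a countable local UFD $A$ and an element $p\in A$ such that $A/pA\cong B_\infty$.
\end{theorem}

\begin{proof}
Let $t$ be an indeterminate, let $R=B[t]_{(N,t)}$, and let $T=R_\infty$. By Lemma \ref{enlarge}, $T$ is a local domain. Set $L_n=(R_n)^\circ$. Prime elements of $R_n$ remain prime in $R_{n+1}$ and in $T$. So $L_0\subseteq L_1\subseteq\cdots$, and $L=\bigcup_nL_n$ is a countable ring between $T$ and $\Frac(T)$. Every element of $L$ has the form $a/s$, where $a\in T$ and $s$ is a product of prime elements of $T$.

List the elements of $L$ as $q_1,q_2,\dots$, inserting zeros as needed so that $q_n\in L_{n-1}$ for all $n$. Define
\[
y_n=q_n+z_n.
\]
Then $y_n$ is transcendental over $L_{n-1}$, and
\[
R_{n-1}[z_n]\subseteq L_{n-1}[z_n]=L_{n-1}[y_n]\subseteq L_n.
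\]
As $L_n$ is a localization of $R_{n-1}[z_n]$, it is also a localization of $L_{n-1}[y_n]$. By induction, $y_1,\dots,y_n$ are algebraically independent over $R$, and $L_n$ is a localization of the polynomial ring $R[y_1,\dots,y_n]$.

Let $F\in k[y_1,\dots,y_n]$ be irreducible. Since $k$ is algebraically closed,
\[
R[y_1,\dots,y_n]/(F)\cong R\otimes_k\bigl(k[y_1,\dots,y_n]/(F)\bigr)
\]
is a domain. Hence $F$ is either a prime element or a unit of the localization $L_n$. By Lemma \ref{noprimes}, it is a unit. It follows that $L$ contains the field $K=k(y_1,y_2,\dots)$. Since $q_n=y_n-z_n$, we have $L=K+T$. By Lemma \ref{intersection}, $A=K\cap T$ is a countable local domain.

Let $f$ be a nonzero element of $A$. Since $f^{-1}\in L$, the element $f$ divides, in $T$, a product of prime elements of $T$. Thus $f=up_1\cdots p_r$, where $u$ is a unit of $T$ and the $p_i$ are prime elements of $T$. Each $p_i$ divides $f$ and so is a unit of $L$. By Lemma \ref{intersection}(3), after changing $u$ we may assume that every $p_i$ lies in $A$. Then $u\in K$, so $u$ is a unit of $A$. Moreover, $A/p_iA\cong T/p_iT$ by Lemma \ref{intersection}(1), so each $p_i$ is prime in $A$. Therefore $A$ is a UFD.

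Finally, $t$ is a prime element of $R$, and hence a unit of $L$. By Lemma \ref{intersection}, $tT=pT$ for some nonzero $p\in A$, and
\[
A/pA\cong T/tT\cong(R/tR)_\infty\cong B_\infty.\qedhere
\]
\end{proof}

\section{The Main Results}\label{Main}

It remains to combine the two constructions. Repeated use of The Growing Theorem gives the quasi-excellent domain.

\begin{theorem}\label{MainQE}
For any finite poset $X$, there is a countable quasi-excellent local domain $B$ containing $k$ such that $X$ is isomorphic to a saturated subset of $\Spec(B)$.
\end{theorem}

\begin{proof}
We claim that every finite poset $Y$ with a greatest element has a saturated embedding into the spectrum of an admissible quasi-excellent ring. If $|Y|=1$, use the field $k(z_1,z_2,\dots)$. If $|Y|>1$, let $x$ be a minimal element of $Y$. Then $x$ is not maximal and $Y\setminus\{x\}$ has a greatest element, so the claim follows from Theorem \ref{growing} by induction on $|Y|$.

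Now let $Y$ be obtained from $X$ by adjoining a new greatest element and a new least element $0$. The inclusion of $X$ in $Y$ is a saturated embedding. Let $\varphi:Y\to\Spec(R)$ be given by the claim. Every prime ideal in the image of $\varphi$ contains $\varphi(0)$, so $B=R/\varphi(0)$ has the required properties.
\end{proof}

One application of The UFD Theorem now gives the result in the title.

\begin{theorem}\label{MainUFD}
For any finite poset $X$, there is a countable local (Noetherian) unique factorization domain $A$ such that $X$ is isomorphic to a saturated subset of $\Spec(A)$.
\end{theorem}

\begin{proof}
Take $B$ as in Theorem \ref{MainQE}. By Theorem \ref{ufd}, $B_\infty$ is a quotient of a countable local UFD $A$. Theorem \ref{MainQE}, Lemma \ref{enlarge}, and Remark \ref{embeddings}, in that order, give saturated embeddings
\[
X\longrightarrow\Spec(B)\longrightarrow\Spec(B_\infty)\longrightarrow\Spec(A).
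\]
Their composite is an isomorphism from $X$ onto a saturated subset of $\Spec(A)$.
\end{proof}

\end{document}
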